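\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ev}{ev}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\s}{\mathbf{s}}

\title[Unitary principal series of classical groups]{Unitary principal series of classical groups and graded Hecke algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

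\begin{document}

\begin{abstract}
We classify the unitary Langlands quotients of all minimal principal series of $Sp_{2n}(\R)$, of its metaplectic cover and of the split orthogonal groups. We do the same for the principal series of $O(n+2,n)$ induced from characters. At real infinitesimal character, such a quotient is unitary if and only if two spherical graded Hecke algebra modules, attached to it by compact Schur--Weyl duality, are unitary. Thus Calvert's non-unitarity test is an equivalence for these groups, and the conjectures of Pantano, Paul and Salamanca-Riba hold in every rank. For every other orthogonal group of real rank at least two the test is not an equivalence.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $G$ be $Sp_{2n}(\R)$, its metaplectic cover $Mp_{2n}(\R)$, or $O(n+d,n)$. Let $K$ be a maximal compact subgroup and $MAN$ a minimal parabolic subgroup. Up to a fixed twist, a character $\delta$ of $M$ is the sign character on $k$ of the $n$ coordinates and is trivial on the others. A real character $\nu\in\R^n$ of $A$ splits accordingly into $\nu^-\in\R^k$ and $\nu^+\in\R^{n-k}$. Let $J(\nu)$ be a Langlands quotient of the principal series induced from $\delta\otimes e^\nu$ (Definition \ref{Jdef}). For split $G$ these are the representations with a fine $K$-type, the ones for which Vogan's classification \cite{V81} gives no reduction to a smaller group.

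Building on work of Ciubotaru and Trapa \cite{CT}, Calvert \cite{Ca} studied the functors $X\mapsto\Hom_K(\mu,X\otimes V^{\otimes k})$, where $V$ is the defining module and $\mu$ is a character of $K$. They attach to $J(\nu)$ two spherical modules $L_{c^+}(\nu^+)$ and $L_{c^-}(\nu^-)$ for graded Hecke algebras of type $B/C$. The parameters $(c^+,c^-)$ are $(1,0)$ for $Sp_{2n}(\R)$ and $(\frac d2,\frac d2)$ for $O(n+d,n)$. For genuine representations of $Mp_{2n}(\R)$ the same construction gives $(\frac12,\frac12)$. If one of the two modules is not unitary, then neither is $J(\nu)$. We prove the converse when $G$ is quasi-split.

\begin{theorem}\label{main}
Let $G$ be $Sp_{2n}(\R)$, $Mp_{2n}(\R)$, or $O(n+d,n)$ with $d\in\{0,1,2\}$. For every character $\delta$ of $M$ and every real $\nu$, the following are equivalent.
\begin{enumerate}
\item[(a)] $J(\nu)$ is unitary.
\item[(b)] $L_{c^+}(\nu^+)$ and $L_{c^-}(\nu^-)$ are unitary.
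\item[(c)] The multisets $\phi^+$, $\phi^-$ attached to $\nu^+$, $\nu^-$ satisfy the explicit conditions of Definition \ref{admissible}.
\end{enumerate}
\end{theorem}

Taking $\nu$ real is no loss for the classification. The general case reduces to this one on a Levi subgroup \cite[Theorem 16.10]{Kn}, and the general linear factors are covered by \cite{V86}.

For trivial $\delta$ and split linear $G$, Theorem \ref{main} is Barbasch's classification of the spherical unitary dual \cite{Ba}. The pseudospherical representations of $Mp_{2n}(\R)$ are treated in \cite{ABPTV}. For general $\delta$, the implication (a)$\Rightarrow$(b) was proved with petite $K$-types for $Sp_{2n}(\R)$ in \cite{BCP}, and for $Mp_{2n}(\R)$ and $SO(n+1,n)_0$ by Pantano, Paul and Salamanca-Riba \cite{PPS1,PPS2}. They conjectured the converse, and proved it in small rank and for unipotent parameters. For the split exceptional groups a classification, due to Adams, van Leeuwen, Miller and Vogan, is announced in \cite{Mi}. The new part of Theorem \ref{main} is the implication (c)$\Rightarrow$(a).

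\begin{corollary}[Conjectures of \cite{PPS1,PPS2}]\label{pps}
A genuine Langlands quotient $J(\nu)$ of $Mp_{2n}(\R)$ is unitary if and only if the spherical representations of $SO(n-k+1,n-k)_0$ and $SO(k+1,k)_0$ with parameters $\nu^+$ and $\nu^-$ are unitary. The same holds for the Langlands quotients of the minimal principal series of $SO(n+1,n)_0$.
\end{corollary}

The bound on $d$ is sharp.

\begin{theorem}\label{sharp}
Let $G=O(n+d,n)$ with $d\geq3$ and $n\geq2$. There are $\delta$ and real $\nu$ such that $L_{d/2}(\nu^+)$ and $L_{d/2}(\nu^-)$ are unitary and $J(\nu)$ is not.
\end{theorem}

A parameter satisfying (c) is a union of strings. We add the strings in order of increasing length, treating all the groups at once. A centred string is added by a theta lift, following Li \cite{Li} and He \cite{He03}. The other strings are added by deformation, as in \cite{Ba,MT}. The main difficulty is to start the deformation, since this needs a unitarily induced module to be irreducible. For spherical modules that is done in \cite[Section 10]{Ba}. We use the relation between induced modules and double theta lifts, due to He and developed in \cite{BMSZ}. We then show that only one double lift survives, by the inequality which underlies the conservation relations \cite{SZ}.

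In Section \ref{prelim} we fix notation and state the results that we quote. Section \ref{functor} proves (a)$\Rightarrow$(b) for all our groups. Section \ref{theta} constructs the theta lifts, and Section \ref{irred} proves the irreducibility theorem. In Section \ref{forms} we deform Hermitian forms. Section \ref{proofs} contains the proofs of the statements above.

\section{Preliminaries}\label{prelim}

\subsection*{Principal series}
Let $V$ be a real vector space which is either symplectic of dimension $2n$ or quadratic of signature $(n+d,n)$. In the first case put $G=G(V)=Mp_{2n}(\R)$ and $\eta=1$, and fix a label $d$. In the second put $G=G(V)=O(n+d,n)$ and $\eta=0$. We take $d\in\{0,1,2\}$, except that any orthogonal group is allowed in Section \ref{functor} and in Theorem \ref{sharp}. Modules are $(\g,K)$-modules, and $\g_0=\mathfrak k_0\oplus\mathfrak p_0$ is the Cartan decomposition.

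Write $V=Y\oplus V_0\oplus Y^*$, with $Y$ maximal isotropic and stable under $AN$. Give $V_\C$ an inner product for which $K$ is unitary and $\mathfrak p_0$ is self-adjoint. Let $f_1,\dots,f_n$ be an orthonormal basis of $Y$ with $A$-weights $e_1,\dots,e_n$. Then
$$\rho_j=\tfrac12\dim V+\eta-j.$$
The Cartan involution is conjugation by a self-adjoint involution $\xi$ of $V_\C$. We choose its sign so that its fixed space $V^1\cong\C^n$ is the standard module of $U(n)$, resp.\ of the second factor of $O(n+d)\times O(n)$. Let $\mu$ be the character $\det^{d/2}$ of $K$ if $\eta=1$, and the trivial character if $\eta=0$. Put
$$\tau_k=\mu\otimes\Lambda^k(V^1)^*.$$

We write $\sigma_1\times\dots\times\sigma_r\rtimes\pi$ for normalised parabolic induction. If $\eta=1$, each $\sigma_i$ is first twisted by the character $\gamma_d$ of the cover of $GL(Y)$ which is trivial on the identity component and agrees with $\mu$ on the intersection with $K$. Thus for $d=0,2$ we obtain modules for $Sp_{2n}(\R)$, and for $d=1$ genuine modules. The character $\mu$ of the compact group $G(V_0)$ is written $1$. Define characters of $GL_a(\R)$ by
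$$[a,s]^+=|\det|^s,\qquad[a,s]^-=\sgn(\det)|\det|^s.$$

\begin{definition}\label{Jdef}
For $\nu^-=(\nu_1,\dots,\nu_k)$ and $\nu^+=(\nu_{k+1},\dots,\nu_n)$ real, let
$$X(\nu)=[1,\nu_1]^-\times\dots\times[1,\nu_k]^-\times[1,\nu_{k+1}]^+\times\dots\times[1,\nu_n]^+\rtimes1,$$
and let $\delta$ be the inducing character of $M$. The $K$-type $\tau_k$ occurs once in $X(\nu)$. Let $J(\nu)$ be the irreducible subquotient containing it.
\end{definition}

The $K$-type $\tau_k$ is fine, so $J(\nu)$ is a Langlands quotient \cite{V81}. Every Langlands quotient of a minimal principal series induced from a character, with $\nu$ real, is of this form up to an automorphism of $G$ and a twist by $\det$. The composition factors of a principal series are invariant under the Weyl group. Hence $J(\nu)$ depends only on $\nu^+$ and $\nu^-$ up to permutations and sign changes.

Put $c^-=d/2$. Put $c^+=d/2$ if $\eta=0$, and $c^+=1-d/2$ if $\eta=1$. Let $\phi^\pm$ be the multiset formed by the entries of $\nu^\pm$ and their negatives, with one further $0$ if $c^\pm=1$. We call $\phi=(\phi^+,\phi^-)$ the \emph{parameter}, call its members \emph{exponents}, and write $J(\phi)=J(\nu)$. For even $d$, every pair of finite multisets stable under $x\mapsto-x$ is a parameter for exactly one pair $(G,d)$. For $d=1$, every such pair with even cardinalities is a parameter for one group of each type.

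Define the strings
$$S_a(s)=\{s-\tfrac{a-1}2,\ s-\tfrac{a-3}2,\ \dots,\ s+\tfrac{a-1}2\},\qquad S_a=S_a(0).$$
By induction in stages and Frobenius reciprocity, $[a,s]^\pm\rtimes J(\phi)$ contains the fine $K$-type of Definition \ref{Jdef} once. The subquotient containing it has the parameter obtained by adding $S_a(s)+S_a(-s)$ to $\phi^\pm$.

There is a \emph{symmetry} which exchanges the signs $+$ and $-$, preserves unitarity and commutes with induction. For $\eta=0$ it is the twist by the character of $G$ which extends $1\boxtimes\det$. For $\eta=1$ it is conjugation by the map which is $1$ on $Y$ and $-1$ on $Y^*$, and it replaces $d$ by $2-d$. Indeed it takes $\gamma_d$ to $\gamma_{2-d}\sgn(\det)$, and $\tau_k$ to $\det^{1-d/2}\otimes\Lambda^{n-k}(V^1)^*$.

For $g\in K\exp(H)K$ with $H_1\geq\dots\geq H_n\geq0$, put $|g|=\sum H_j$. Let $\Xi$ be Harish-Chandra's function. Then $e^{-\rho_1|g|}\leq\Xi(g)$, and $\Xi(g)^2e^{-|g|/2}$ is integrable. If all $|\nu_j|\leq b$, then the $K$-finite matrix coefficients of $J(\nu)$ are bounded by multiples of the spherical function
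\begin{equation}\label{growth}
\varphi_\nu(g)\leq\Xi(g)e^{b|g|}.
\end{equation}

\subsection*{Graded Hecke algebras}
Let $W_k$ be the hyperoctahedral group, with transpositions $s_{ij}$ and sign changes $\theta_i$.

\begin{definition}
The algebra $\HH_k(c)$ is generated by $\C[W_k]$ and commuting elements $\epsilon_1,\dots,\epsilon_k$, with relations
$$s_{i,i+1}\epsilon_i-\epsilon_{i+1}s_{i,i+1}=1,\qquad\theta_k\epsilon_k+\epsilon_k\theta_k=2c,$$
and each simple reflection commutes with the $\epsilon_j$ that it fixes. Put $y_i=\epsilon_i-T_i$, where
$$T_i=\tfrac12\sum_{j>i}s_{ij}-\tfrac12\sum_{j<i}s_{ij}+\tfrac12\sum_{j\neq i}\theta_i\theta_js_{ij}+c\,\theta_i.$$
A module is \emph{unitary} if it has an inner product for which $W_k$ is unitary and the $y_i$ are skew-adjoint. For $\lambda\in\R^k$, let $L_c(\lambda)$ be the irreducible subquotient of $\HH_k(c)\otimes_{\C[\epsilon_1,\dots,\epsilon_k]}\C_\lambda$ which has a $W_k$-fixed vector.
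\end{definition}

The $y_i$ are the Drinfeld generators. Conjugation by $W_k$ acts on them by signed permutations.

Call an integer $a\geq1$ \emph{good} if $a\equiv d+1\pmod2$, and \emph{bad} otherwise. Call a finite multiset $\Sigma\subset(0,1)$ \emph{balanced} if no two of its members add up to $1$, and if for each member $\beta>\frac12$ the multiplicity of $\beta$ is one and the interval $(1-\beta,\beta)$ contains an even number of members.

\begin{definition}\label{admissible}
A multiset is \emph{admissible} if it is a finite sum
$$\sum_{a\geq1}\Big(m_aS_a+\sum_{s\in\Sigma_a}\big(S_a(s)+S_a(-s)\big)\Big),\qquad m_a\geq0,$$
with multisets $\Sigma_a$ such that:
\begin{enumerate}
\item if $a$ is bad, then $m_a=0$ and $\Sigma_a\subset[0,\frac12)$;
\item if $a$ is good, then $\Sigma_a$ is balanced, and $m_a>0$ if $|\Sigma_a|$ is odd.
\end{enumerate}
\end{definition}

Condition (c) of Theorem \ref{main} is that $\phi^+$ and $\phi^-$ are admissible.

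\begin{theorem}[\cite{BM,Ba}; see also \cite{MT}]\label{hecke}
The module $L_{c^\pm}(\nu^\pm)$ is unitary if and only if $\phi^\pm$ is admissible.
\end{theorem}

The values $c^\pm=0,\frac12,1$ correspond to the split $p$-adic groups $O(2k)$, $SO(2k+1)$ and $Sp(2k)$.

\subsection*{Induced modules}
We use the following known facts. All exponents are real.
\begin{enumerate}
\item[(P1)] If $\sigma_1,\dots,\sigma_r,\pi$ are irreducible, then $\sigma_1|\det|^{s_1}\times\dots\times\sigma_r|\det|^{s_r}\rtimes\pi$ is irreducible for a dense set of $\s\in\R^r$. See \cite{SV} and \cite[10.5]{Wa}; Clifford theory passes from $SO(V)$ to $O(V)$.
\item[(P2)] For any signs $e,e'$, the module $[a,s]^e\times[1,x]^{e'}$ is irreducible if $|s-x|<\frac{a+1}2$. The module $[a,s]^e\times[a,t]^{e'}$ is irreducible if $|s-t|<2$, unless $e=e'$ and $|s-t|=1$ \cite{HL}. The module $[a,t]^e\times[a,-t]^e$ is unitary if $|t|<\frac12$ \cite{V86}.
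\item[(P3)] For $Mp_{2l}(\R)$ with label $d$, and for $O(l,l)$ with $d=0$, the module $[l,s]^+\rtimes1$ is irreducible if $s+\frac{l+1}2\notin\frac d2+\Z$ \cite{KR,LZ,LZ2,Lo}.
\end{enumerate}

\subsection*{The Weil representation}
Let $V'$ be a space of the type opposite to $V$. Let $\omega$ be the Weil representation of $G(V)\times G(V')$ and $\cP(V,V')$ its Fock model. If the quadratic space has signature $(p,q)$, we normalise $\omega$ so that the vacuum is fixed by $O(p)\times O(q)$ and has type $\det^{(p-q)/2}$ under the cover of the unitary group. Orthogonal sums then give tensor products. Replacing a space by its negative, written $V^-$, gives the complex conjugate module.

We call $V'$ a \emph{partner} of $V$ if it has the same $d$, and we mark its data with primes. For $k\leq\min(n,n')$, the $k\times k$ minors in the Fock variables $(V^1)^*\otimes(V'^1)^*$ span a space $\cH\cong\tau_k\boxtimes\tau'_k$.

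\begin{enumerate}
\item[(W1)] For partners, the $\tau'_k$-isotypic part of $\cP(V,V')$ is $U(\g)\cH$, and the $\tau_k$-isotypic part is $U(\g')\cH$.
\item[(W2)] Let $\eta=1$ and let $V''$ have signature $(p,q)$ with $|p-q|\geq4$. If the trivial module of $G$ is a quotient of $\cP(V,V'')$, then $\min(p,q)\geq2n$. Let $\eta=0$. If $\det$ is a quotient of $\cP(V,V'')$, then $\dim V''\geq2\dim V$.
\end{enumerate}

Both follow from \cite{Ho,KV}. For (W1), the space of $K'$-harmonics of type $\tau_k'$ is $\cH$. The $K'$-invariant polynomials are generated by the degree-raising parts of the operators from $\mathfrak p$, so induction on the degree applies. For (W2), the restriction of the character to $K$ must occur in the joint harmonics, whose $K$-types are known.

\begin{enumerate}
\item[(W3)] Let $\mathbf V$ be split of dimension $2l$, and let $\dim V''=l-1+2\eta$. Let $\cR(V'')$ be the image of $\cP(\mathbf V,V'')$ under the $G(V'')$-invariant map $\varphi\mapsto(g\mapsto(\omega(g)\varphi)(0))$, defined in the Schr\"odinger model. If $\eta=1$ and $l+1\equiv d\pmod 2$, then $[l,0]^+\rtimes1$ is the sum of the $\cR(V'')$ with $p-q\equiv d\pmod4$. If $\eta=0$ and $l$ is odd, then $[l,0]^+\rtimes1$ is the sum of $\cR(V'')$ and $\cR(V'')\otimes\det$ \cite{KR,LZ,LZ2,Lo}.
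\item[(W4)] Let $\pi_1,\pi_2$ be unitary representations of $G$, with $\pi_2$ weakly contained in $L^2(G)$. Let $u=\sum u_i\otimes v_i$ be a finite sum in which the $v_i$ are $K$-finite and all $\langle\pi_1(g)u_i,u_j\rangle\Xi(g)$ are integrable. Then $\int_G\langle gu,u\rangle\,dg$ converges absolutely and is non-negative \cite[Theorem A.5]{HLS}.
\end{enumerate}

\section{From principal series to Hecke algebra modules}\label{functor}

This section follows \cite{CT,Ca}. We give the calculation because we also need the metaplectic and even orthogonal groups.

For a module $X$ put $F(X)=\Hom_K(\mu,X\otimes V_\C^{\otimes k})$. This functor is exact. A subscript $(i)$ denotes the action on the $i$th copy of $V_\C$. Let $\theta_i$ act by $\xi_{(i)}$, and let $s_{ij}$ act by minus the transposition of factors. Put
$$\Omega_i=\sum_bb\otimes b_{(i)},$$
where $b$ runs over an orthonormal basis of $\mathfrak p_0$ for $\frac12\tr(bb')$. These operators commute with $K$ and are natural in $X$. Conjugation by $W_k$ acts on the $\Omega_i$ by signed permutations. Moreover
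\begin{equation}\label{fixed}
F(X)^{W_k}=\Hom_K(\mu,X\otimes\Lambda^kV^1)=\Hom_K(\tau_k,X).
\end{equation}

\begin{lemma}\label{image}
With $y_i$ acting by $\Omega_i$, the space $F(X(\nu))$ is the module $\HH_k(d/2)\otimes_{\C[\epsilon_1,\dots,\epsilon_k]}\C_{\nu^-}$.
\end{lemma}

\begin{proof}
Evaluation at the identity identifies $F(X(\nu))$ with the subspace of $V_\C^{\otimes k}$ on which $M$ acts by the product of the first $k$ sign characters. This subspace is the free $\C[W_k]$-module on $v=f_1\otimes\dots\otimes f_k$. It therefore suffices to show that $\Omega_iv=(\nu_i-T_i)v$, with $c=d/2$.

Put $f_{-j}=\xi f_j$, and let $E_{j,m}$ be the matrix unit taking $f_m$ to $f_j$. We use the same notation for the vectors $u$ of an orthonormal basis of $V_0$. The Lie algebra of $N$ has a basis of root vectors $E$ consisting of
$$\tfrac1{\sqrt2}(\zeta E_{j,m}-\bar\zeta E_{-m,-j})\qquad(0<j<|m|),$$
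together with $\frac1{\sqrt2}(E_{j,u}+E_{u,-j})$ if $\eta=0$, or $\zeta E_{j,-j}$ if $\eta=1$. Each $\zeta$ has modulus one, and in the last case $\zeta$ is imaginary. The elements $E+E^*$ and $E_{j,j}-E_{-j,-j}$ form an orthonormal basis of $\mathfrak p_0$. Write $E+E^*=2E-Z_E$, where $Z_E=E-E^*\in\mathfrak k_0$. The transformation laws under $AN$ and $K$ give
$$\Omega_iv=(\nu_i+\rho_i)v+\sum_E(E+E^*)_{(i)}\Big(\sum_{j=1}^k(Z_E)_{(j)}-\mu(Z_E)\Big)v,$$
where $\mu$ also denotes its differential.

The terms with $j=i$ give $\sum_E(E^2-E^{*2}-[E,E^*])_{(i)}v$. The commutators contribute $-\rho_iv$. The squares contribute $-\frac d2\theta_iv$ if $\eta=0$, and zero if $\eta=1$. The terms containing $\mu$ vanish if $\eta=0$. If $\eta=1$, only $E=\zeta E_{i,-i}$ contributes to them. For this $E$ we have $\mu(Z_E)=\frac d2\zeta$ and $E^*f_i=\bar\zeta f_{-i}$, so we again obtain $-\frac d2\theta_iv$.

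For $j\neq i$, the positive root among $\pm(e_i-e_j)$ contributes $-\frac12s_{ij}v$ if $j>i$ and $\frac12s_{ij}v$ if $j<i$. The root $e_i+e_j$ contributes $-\frac12\theta_i\theta_js_{ij}v$. No other root contributes, and the total is $(\nu_i-T_i)v$.
\end{proof}

\begin{corollary}\label{necessity}
If $J(\nu)$ is unitary, then so are $L_{c^-}(\nu^-)$ and $L_{c^+}(\nu^+)$.
\end{corollary}

\begin{proof}
By exactness, $F(J(\nu))$ is a subquotient of the module in Lemma \ref{image}. By \eqref{fixed} it has $L_{c^-}(\nu^-)$ as a subquotient. For the tensor product inner product $W_k$ is unitary. The $\Omega_i$ are skew-adjoint, since $\mathfrak p_0$ is skew-adjoint on $J(\nu)$ and self-adjoint on $V_\C$. So $L_{c^-}(\nu^-)$ is unitary. The other assertion follows by symmetry.
\end{proof}

\section{Theta lifts of Langlands quotients}\label{theta}

Let $a$ be good, and let $V'$ be the partner of $V$ with
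\begin{equation}\label{dim}
\dim V'=\dim V+a-1+2\eta.
\end{equation}
Since $d\leq2$, its Witt index satisfies $n'\geq n$.

\begin{theorem}\label{lift}
Suppose that $\pi=J(\phi)$ is unitary and that all its exponents have absolute value at most $\frac{a-1}2$. Then the $G'$-module $J'=J(\phi^++S_a,\phi^-)$ is unitary, and it is a quotient of $\cP=\cP(V,V')$.
\end{theorem}

We use the mixed model \cite{Ku}. It consists of functions $\varphi$ of $x=(x_1,\dots,x_n)\in V'^n$, with values in the Weil representation $\omega_0$ for $(V_0,V')$. Let $B\subset GL(Y)$ be the group of upper triangular matrices with positive diagonal. Each element of $AN$ is uniquely $e^ze^yt$, where $z$ lies in the sum of the root spaces $e_i+e_j$, $y\in V_0^n$ and $t\in B$. The action is
\begin{align*}
(\omega(e^ze^yt)\varphi)(x)&=(\det t)^{\frac12\dim V'}e^{i\langle z,Q(x)\rangle}\varrho(x\cdot y)\varphi(xt),\\
(\omega(g')\varphi)(x)&=\omega_0(g')\varphi(g'^{-1}x).
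\end{align*}
Here $Q(x)$ is the Gram matrix of $x$, and $\varrho(x\cdot y)$ is the Heisenberg operator of $\sum y_j\otimes x_j\in V_0\otimes V'$. The vacuum is $\Gamma(x)v_0$, where $\Gamma$ is a Gaussian and $v_0$ is the vacuum of $\omega_0$. The function $\langle\varrho(\cdot)v_0,v_0\rangle$ is a Gaussian, so it is positive. The formula for the action of $A$ shows that
\begin{equation}\label{decay}
|\langle\omega(g)\varphi,\varphi'\rangle|\leq Ce^{-\frac12|g|\dim V'}\qquad(\varphi,\varphi'\in\cP).
\end{equation}
This bound holds for any space in place of $V'$.

Let $u_j$ and $u_i'$ be the components of $f_j$ and $f_i'$ in the eigenspaces $(V^1)^*$ and $(V'^1)^*$ of $\xi$ and $\xi'$. Let $h\in\cH$ be the leading $k\times k$ minor of the creation operators $u_j\otimes u_i'$, applied to the vacuum. It has type $\delta\boxtimes\delta'$ under $M\times M'$. The operator $f_j\otimes u_i'$ differs from $u_j\otimes u_i'$ by an annihilation operator, and operators with different $j$ commute. Since $f_j\otimes u_i'$ acts by multiplication, up to a scalar
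$$h(x)=\Delta(x)\Gamma(x)v_0,\qquad\Delta(x)=\det\big((x_j,u_i')\big)_{i,j\leq k}.$$
We have $\Delta(xt)=t_{11}\cdots t_{kk}\Delta(x)$ for $t\in B$. At the point $x^0=(f_1',\dots,f_n')$ we have $\Delta(x^0)\neq0$ and $Q(x^0)=0$, and $Q$ is a submersion there.

\begin{lemma}\label{positive}
The Hermitian form $(u,u')=\int_G\langle gu,u'\rangle\,dg$ on $\cP\otimes\bar\pi$ is well defined and positive semidefinite. It is non-zero on $\cH\otimes\bar\pi$.
\end{lemma}

\begin{proof}
This is clear if $n=0$, so let $n\geq1$. By \eqref{dim}, $\dim V'=2\rho_1+a+1$. Split $V'=V_1'\oplus V_2'$, compatibly with the Cartan involution, so that $\dim V_2'$ is $2\rho_1$ or $2\rho_1+1$. Then $\dim V_1'\geq a$, and $\omega=\omega_1\otimes\omega_2$ as a representation of $G$. By \eqref{decay} the coefficients of $\omega_2$ on its Fock space are bounded by multiples of $\Xi$. So $\omega_2$ is weakly contained in $L^2(G)$, by \cite{CHH}, or by amenability if $G=O(1,1)$. By \eqref{growth} and \eqref{decay} the coefficients of $\omega_1\otimes\bar\pi$ are bounded by multiples of $\Xi(g)e^{-|g|/2}$. Now (W4) gives the first assertion.

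Write $h=w\otimes w'\in\tau_k\boxtimes\tau_k'$, and put $\tau=\tau_k$. Let $\Psi(g)$ and $\Phi(g)$ in $\End(\tau)$ be the compressions of $\omega(g)$ to $\tau\otimes w'$ and of $\pi(g)$ to $\tau$. For a suitably scaled $K$-fixed vector $u\in(\tau\otimes w')\otimes\bar\tau$,
$$(u,u)=\int_G\tr\big(\Psi(g^{-1})\Phi(g)\big)\,dg.$$
As $\tau$ occurs once in $X(\nu)$, we may compute $\Phi$ in $X(\nu)$. This gives the Eisenstein integral
$$\Phi(g)=\dim\tau\int_K\tau(\kappa)^{-1}p\,\mathbf F(\kappa g)\,d\kappa,$$
where $p$ is the projection onto $\C w$ and $\mathbf F(b\kappa)=b^{\nu+\rho}\tau(\kappa)$ for $b\in AN$. The resulting double integral converges absolutely, by \eqref{growth} and \eqref{decay}. Absorbing $\kappa$ into $g$, we see that $(u,u)$ is a positive multiple of
$$\int_{AN}\langle\omega(b^{-1})h,h\rangle\,b^{\nu+\rho}\,db.$$
This is the integral of $\langle\omega(e^ze^yt)h,h\rangle$ against $dz\,dy$ and a positive measure on $B$. We have
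$$\langle\omega(e^ze^yt)h,h\rangle=\int e^{i\langle z,Q(x)\rangle}m_{y,t}(x)\,dx,$$
where
$$m_{y,t}(x)=(\det t)^{\frac12\dim V'}t_{11}\cdots t_{kk}\,|\Delta(x)|^2\,\Gamma(xt)\Gamma(x)\,\langle\varrho(x\cdot y)v_0,v_0\rangle\geq0.$$
For almost all $(y,t)$ the integral over $z$ converges absolutely. Then the image of the measure $m_{y,t}\,dx$ under $Q$ has a continuous density, and the integral over $z$ is a positive multiple of the value of this density at $0$. That value is positive, because $m_{y,t}(x^0)>0$ and $Q$ is a submersion at $x^0$. Hence $(u,u)>0$.
\end{proof}

The next map goes back to Rallis \cite{Ra}. Put
$$\nu'=(-\nu_1,\dots,-\nu_n,-\tfrac{a-1}2,-\tfrac{a-3}2,\dots)\in\R^{n'}.$$
If $n'>n$, the last entry is $-\frac d2$ for orthogonal $G'$ and $\frac d2-1$ for metaplectic $G'$. In every case, with the same $k$, the parameter of $\nu'$ is $(\phi^++S_a,\phi^-)$.

\begin{lemma}\label{rallis}
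There is an equivariant map $\cP\to X(\nu)\otimes X'(\nu')$ which is non-zero on $\cH$.
\end{lemma}

\begin{proof}
Let $\ev$ be evaluation at $0$ in the Schr\"odinger model of $\omega_0$; if $V_0=0$ it is the identity of $\C$. It is invariant under $\varrho(V_0\otimes Y')$ and under $N'$. It transforms under $A'$ by $\det^{\frac12\dim V_0}$, and $\ev(v_0)\neq0$. With $dt$ the Lebesgue measure on $B$, put
$$\ell(\varphi)=\int_B\ev\big(\varphi(x^0t)\big)\prod_jt_{jj}^{\frac{a-1}2-\nu_j}\,dt.$$
The exponents are non-negative, so this converges. The formulas above show that $\ell$ is invariant under $N\times N'$ and that $\ell(h)\neq0$.

Right multiplication by $\mathrm{diag}(c_j)$ scales $dt$ by $\prod c_j^{\,j}$, and left multiplication scales it by $\prod c_j^{\,n+1-j}$. So the $j$th coordinate of the $A$-weight of $\ell$ is
$$\tfrac12\dim V'-\tfrac{a-1}2+\nu_j-j=\nu_j+\rho_j.$$
The $j$th coordinate of its $A'$-weight is $\frac12\dim V_0+\frac{a-1}2-\nu_j+n+1-j$ for $j\leq n$, and $\frac12\dim V_0$ for $j>n$. In both cases this is $\nu_j'+\rho_j'$. Project $\ell$ to the character $\delta\boxtimes\delta'$ of $M\times M'$, which does not change $\ell(h)$, and apply Frobenius reciprocity.
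\end{proof}

\begin{proof}[Proof of Theorem \ref{lift}]
The module $P=U(\g)\otimes_{U(\mathfrak k)}\tau_k$ is projective. The algebra $\mathcal D=\End(P)$ acts on the right of $\Hom_K(\tau_k,X)$ for every module $X$, and this action determines $X$ if $X$ is irreducible and contains $\tau_k$. For $X(\nu)$, and hence for $\pi$, the action is by a character $\chi$. Define $\mathcal D'$ and $\chi'$ in the same way for $X'(\nu')$ and $J'$.

Let $\iota$ be the inclusion of $\tau_k\boxtimes\tau_k'$ as $\cH$. By (W1), $\iota$ makes $\Hom_{K'}(\tau_k',\cP)$ a quotient of $P$. Since $P$ is projective, for each $D'\in\mathcal D'$ there is $D\in\mathcal D$ with $\iota D'=\iota D$. Lemma \ref{rallis} then gives $\chi'(D')=\chi(D)$.

Let $\Pi$ be the quotient of $\cP\otimes\bar\pi$ by the radical of the form in Lemma \ref{positive}. It is a $(\g',K')$-module with an invariant inner product. The quotient map is $(\g,K)$-invariant, by invariance of Haar measure. So it defines an equivariant map $\cP\to\pi\otimes\Pi$. On $\cH$ this map is $j\otimes j'$, with $j:\tau_k\to\pi$ and $j':\tau_k'\to\Pi$ non-zero. For $D,D'$ as above we get $j'D'=\chi(D)j'=\chi'(D')j'$.

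Hence the submodule $\Pi_0$ generated by the image of $j'$ contains $\tau_k'$ once. A submodule of $\Pi_0$ which does not contain $\tau'_k$ is orthogonal to $\tau_k'$, hence to $\Pi_0$, and so is zero. Thus $\Pi_0$ is irreducible, and $\Pi_0\cong J'$. Orthogonal projection from $\Pi$ to the admissible module $\Pi_0$ shows that $J'$ is a quotient of $\cP$.
\end{proof}

By symmetry we may equally add $S_a$ to $\phi^-$.

\section{An irreducibility theorem}\label{irred}

\begin{theorem}\label{irreducible}
Let $a$ be good. Suppose that $J(\phi)$ is unitary and that all its exponents have absolute value at most $\frac{a-1}2$. Let $\pi=J(\phi^++S_a,\phi^-)$ be its lift. Then $[a,0]^+\rtimes\pi$ is irreducible. The same holds with the two signs exchanged.
\end{theorem}

\begin{proof}
Let $G=G(V)$ now be the group of $\pi$, and let $V^\flat$ be the space of $J(\phi)$. By Theorem \ref{lift}, $\pi$ is unitary and is a quotient of $\cP(V,V^\flat)$, where
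$$\dim V^\flat=\dim V-a-1+2\eta.$$
Let $V_1=Y_a\oplus V\oplus Y_a^*$ with $Y_a$ isotropic of dimension $a$. Then $\Pi=[a,0]^+\rtimes\pi$ is a unitary module for $G_1=G(V_1)$. It contains the $K_1$-type $\tau_k$ once, so it suffices to show that $\tau_k$ generates $\Pi$.

The space $\mathbf V=V_1\oplus V^-$ is split, of Witt index $l=\dim V+a$. It has the maximal isotropic subspace $L=Y_a\oplus\{(v,v):v\in V\}$. Let $I=[l,0]^+\rtimes1$, induced from the stabiliser of $L$. Since $a$ is good, (W3) applies to $I$.

\emph{Step 1: $\Pi$ is a quotient of $I\otimes\pi$.} The orbit $\mathcal O$ of $L$ under $G_1\times G$ is open in the variety of maximal isotropic subspaces. The stabiliser consists of the pairs $(p,g)$ such that $p$ preserves $Y_a$ and acts as $g$ on $Y_a^\perp/Y_a=V$. For $f\in\Pi$ and $v\in\pi$ put
$$\Psi_{f,v}(g_1,g)=\langle f(g_1),\pi(g)v\rangle.$$
This function transforms under the stabiliser in the same way as the elements of $I$. Indeed, both are invariant under the diagonal copy of $G$ and the unipotent radical, and both transform under $GL(Y_a)$ by $|\det|^{\frac{l-1}2+\eta}$, times $\gamma_d$ if $\eta=1$. So for $F\in I$ the product $F\overline{\Psi_{f,v}}$ is a density on $\mathcal O$, and
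\begin{equation}\label{zeta}
\int_{\mathcal O}F\,\overline{\Psi_{f,v}}=\int_{K_1}\int_GF(\kappa,g)\,\langle\pi(g)v,f(\kappa)\rangle\,dg\,d\kappa.
\end{equation}
The element $(1,\exp H)^{-1}$ multiplies the length of a vector in $\Lambda^lL$ by $\prod\cosh H_j$. Also $\frac{l-1}2+\eta=\rho_1+\frac{a+1}2$. Hence
$$|F(\kappa,g)|\leq C\|F\|\,\Xi(g)e^{-\frac{a+1}2|g|},$$
where $\|F\|$ is the supremum over the maximal compact subgroup. By \eqref{growth}, the integral \eqref{zeta} converges absolutely and is continuous in $F$ for this norm.

The Lie derivatives of the density along $\g_1\times\g$ are sums of densities of the same kind, so they are integrable and have integral zero. Therefore \eqref{zeta} equals $\langle Z(F\otimes v),f\rangle$ for a map
$$Z:I\otimes\pi\to\Pi$$
which is $(\g_1,K_1)$-equivariant and $(\g,K)$-invariant. Suppose that $f$ is orthogonal to the image of $Z$. Then \eqref{zeta} vanishes for all continuous $F$, so $\Psi_{f,v}=0$ for all $v$, and $f=0$. Thus $Z$ is onto.

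\emph{Step 2: only one summand in {\rm(W3)} survives.} We have
$$\cP(\mathbf V,V'')=\cP(V_1,V'')\otimes\overline{\cP(V,V'')}.$$
Let $\eta=1$, and suppose that $Z$ is non-zero on $\cR(V'')\otimes\pi$. Then there is a non-zero $(\g,K)$-invariant functional on $\overline{\cP(V,V'')}\otimes\pi$, and hence on $\cP(V,(V'')^-\oplus V^\flat)$. The signature $(p,q)$ of $(V'')^-\oplus V^\flat$ satisfies $p+q=4n+2$ and $p\equiv q\pmod4$. If $p\neq q$, then $\min(p,q)\leq2n-1$, contrary to (W2). So $p=q$, which means that $V''$ is the partner $V'$ given by \eqref{dim}.

Let $\eta=0$, so that $V''=V'$. If $Z$ were non-zero on $(\cR(V')\otimes\det)\otimes\pi$, then in the same way $\det$ would be a quotient of $\cP(V,(V')^-\oplus V^\flat)$. The space $(V')^-\oplus V^\flat$ has dimension $2\dim V-2$, so this contradicts (W2).

In both cases we obtain a surjective $(\g_1,K_1)$-map
$$\cP(V_1,V')\otimes\overline{\cP(V,V')}\otimes\pi\longrightarrow\Pi$$
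which is invariant under $(\g,K)$ and under $(\g',K')$.

\emph{Step 3: generation.} We shrink the source without changing the image. Since $\pi=U(\g)\tau_k$, invariance under $\g$ lets us replace $\pi$ by $\tau_k$. Invariance under $K$ and (W1) let us replace the middle factor by $U(\g')\overline\cH$. Invariance under $\g'$ lets us replace it by $\overline\cH$. Finally, invariance under $K'$ and (W1) let us replace the first factor by $U(\g_1)\cH_1$, where $\cH_1$ is the space of minors for $(V_1,V')$. As $\cH_1$ has $K_1$-type $\tau_k$, this type generates $\Pi$.

The last assertion follows by symmetry.
\end{proof}

\section{Deforming Hermitian forms}\label{forms}

We realise a family of induced modules on a fixed $K$-module. The standard intertwining operators are meromorphic in the parameters, natural in the inducing module, and factor along reduced expressions \cite[Chapter 10]{Wa}.

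\begin{definition}
A meromorphic family of intertwining operators is \emph{regular} at a point if, after multiplication by one scalar meromorphic function, it is holomorphic and invertible there on every $K$-isotypic component.
\end{definition}

Regularity is preserved by composition and by parabolic induction.

\begin{lemma}\label{regular}
A non-zero family in one variable is regular at any point where its source and target are irreducible.
\end{lemma}

\begin{proof}
Rescale the family so that it is holomorphic and non-zero at the point on one vector $v$. Since $v$ generates the source there, each isotypic component has a holomorphically varying basis obtained from $v$ by the action of $U(\g)$ and $K$. So the family is holomorphic on each component. Its value is a non-zero map between irreducible modules.
\end{proof}

\begin{lemma}\label{flip}
Let $\pi=J(\phi)$ and let $e$ be a sign. Suppose that $s_0\in\R$ satisfies $s_0+\frac{a+1}2\notin\frac d2+\Z$, and that $|s_0|+|x|<\frac{a+1}2$ for all exponents $x$ of $\pi$. Then the standard operator
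$$[a,s]^e\rtimes\pi\longrightarrow[a,-s]^e\rtimes\pi$$
is regular at $s_0$. If $s_0=0$, its rescaled value is a scalar.
\end{lemma}

\begin{proof}
By symmetry take $e=+$. Suppose first that $n=0$. For $Mp_{2a}(\R)$ and $O(a,a)$ the claims follow from (P3), Lemma \ref{regular} and Schur's lemma. For $O(a+d,a)$ put $l=a+d$. The subgroup $O(a+d,a)\times O(0,d)$ of $O(l,l)$ is transitive on maximal isotropic subspaces, and the $O(0,d)$-invariants in $[l,s]^+\rtimes1$ form the module $[a,s]^+\rtimes1$. The operator for $O(l,l)$ has the required properties. By (P1), its restriction to the invariants is a meromorphic multiple of the operator for $O(a+d,a)$.

In general, by naturality, it suffices to treat $X(\nu)$ in place of its subquotient $\pi$. The operator is then a product of three. The first moves $[a,s]^+$ to the right past the $n$ characters $[1,\nu_j]^\pm$. The second is induced from the case $n=0$. The third moves $[a,-s]^+$ back to the left. Each single move is induced from $GL_{a+1}(\R)$, and is regular at $s_0$ by (P2) and Lemma \ref{regular}. If $s_0=0$, the middle operator is a scalar, and the moves then cancel in pairs up to scalars by Schur's lemma.
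\end{proof}

Let $\pi=J(\phi)$ be unitary. Fix signs $e_1,\dots,e_r$, and for $\s\in\R^r$ put
$$I(\s)=[a,s_1]^{e_1}\times\dots\times[a,s_r]^{e_r}\rtimes\pi.$$
Let $\tau$ be the fine $K$-type of Definition \ref{Jdef} in $I(\s)$, and let $J_\s$ be the irreducible subquotient containing it. Normalise the standard operator $R(\s):I(\s)\to I(-\s)$ to be the identity on $\tau$. On an open subset of $\R^r$ where it is regular,
$$\langle f,f'\rangle_\s=\langle R(\s)f,f'\rangle_{L^2(K)}$$
is a continuous family of non-degenerate invariant sesquilinear forms, positive on $\tau$. Where $I(\s)$ is irreducible such a form is unique up to a scalar, so it is Hermitian. By (P1) and continuity it is always Hermitian. Its signature on each isotypic component is therefore locally constant.

The following is close to a result of He \cite{He10}.

\begin{lemma}\label{bad}
Let $a$ be bad. Suppose that $\pi=J(\phi)$ is unitary, with exponents of absolute value less than $\frac a2$. Then $[a,s]^e\rtimes\pi$ is unitary for $|s|<\frac12$.
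\end{lemma}

\begin{proof}
By Lemma \ref{flip}, $R(s)$ is regular on $(-\frac12,\frac12)$ and $R(0)=1$.
\end{proof}

\begin{lemma}\label{good}
Let $a$ be good. Suppose that $\pi=J(\phi)$ is unitary, with exponents of absolute value at most $\frac{a-1}2$. Suppose that the multisets $\Sigma^e=\{s_i:e_i=e\}$ are balanced. Suppose also that the module induced from $\pi$ and one character $[a,0]^e$ for each $e$ with $|\Sigma^e|$ odd is irreducible. Then $J_\s$ is unitary.
\end{lemma}

\begin{proof}
Let
$$\mathcal U=\{\s\in(0,1)^r:s_i+s_j\neq1\text{ whenever }i\neq j\text{ and }e_i=e_j\}.$$
The operator $R(\s)$ is a product of operators induced from those of Lemma \ref{flip} and from operators for $GL_{2a}(\R)$ on the modules $[a,\pm s_i]^{e_i}\times[a,\pm s_j]^{e_j}$. By (P2) and Lemmas \ref{regular} and \ref{flip}, it is regular on $\mathcal U$.

Call a point of $\mathcal U$ \emph{positive} if $J_\s$ is unitary throughout its connected component. This does not depend on the order of the factors. It holds as soon as the form is definite at one point of the component, and in particular if $I(\s)$ is irreducible and unitary at one point. We make two observations.

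(i) \emph{Let $(t,t,\s')\in\mathcal U$, with $e_1=e_2=e$ and $t<\frac12$. If $\s'$ is positive, then so is $(t,t,\s')$.} The module $[a,0]^e\times[a,0]^e$ is irreducible. So by (P1), after a small change of $t$ and $\s'$, we may assume that $I(t,t,\s')$ is irreducible. It then equals $J_{(t,t,\s')}$. This is a subquotient of $[a,t]^e\times[a,-t]^e\rtimes J_{\s'}$, which is unitary by (P2).

(ii) \emph{If no sign is repeated and $I(0)$ is irreducible, then every point is positive.} Here $\mathcal U=(0,1)^r$. Restrict $R$ to a generic line through $0$ which meets $\mathcal U$. By Lemma \ref{regular} it is regular at $0$, and $R(0)=1$ by Schur's lemma. So the forms are definite along the part of the line in $\mathcal U$.

We now show that the given point is positive. We use induction on $r$ plus the number of $s_i$ exceeding $\frac12$. If both $\Sigma^e$ have at most one member, (ii) applies. Otherwise choose $e$ with $|\Sigma^e|\geq2$. Let $\beta$ be the least member of $\Sigma^e$ exceeding $\frac12$, or put $\beta=1$ if there is none.

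Suppose that $(1-\beta,\beta)$ contains no member of $\Sigma^e$. Then $\beta<1$, and every other member is less than $1-\beta$ or greater than $\beta$. So we can slide $\beta$ down to $\frac12$ within $\mathcal U$. The new multiset is balanced, and induction applies.

Otherwise $(1-\beta,\beta)$ contains two members $\alpha\leq\alpha'$. Both are at most $\frac12$, and $\alpha<\frac12$. We can slide $\alpha'$ down to $\alpha$ within $\mathcal U$. Deleting these two members leaves a balanced multiset, since they lie in $(1-\beta',\beta')$ for every member $\beta'>\frac12$. It does not change the parity of $|\Sigma^e|$. Induction and (i) finish the proof.
\end{proof}

\section{The unitarity criterion}\label{proofs}

\begin{proof}[Proof of Theorem \ref{main}]
Corollary \ref{necessity} gives (a)$\Rightarrow$(b), and Theorem \ref{hecke} gives (b)$\Rightarrow$(c).

Assume (c), and write $\phi^\pm$ as in Definition \ref{admissible}, with data $m_a^\pm$ and $\Sigma_a^\pm$. We prove (a) for all the groups together, by induction on the greatest length $a$ of a string which occurs. If there are no strings, then $J(\phi)$ is a character of a compact group. Otherwise delete all strings of length $a$, and call the result $\phi_0$. It is again a pair of admissible multisets. By induction $J(\phi_0)$ is unitary, for every group with this parameter and the given parity of $d$.

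A string of length $b<a$ in $\phi_0$ has exponents of absolute value less than $\frac{b+1}2$ if $b$ is good, and less than $\frac b2$ if $b$ is bad. Good and bad lengths alternate. So the exponents of $\phi_0$ have absolute value less than $\frac a2$ if $a$ is bad, and less than $\frac{a-1}2$ if $a$ is good.

Let $a$ be bad. Add the pairs $S_a(s)+S_a(-s)$ one at a time, using Lemma \ref{bad}. The exponents stay less than $\frac a2$ in absolute value, so the lemma applies at each step. Hence $J(\phi)$ is unitary.

Let $a$ be good. By repeated use of Theorem \ref{lift} and the symmetry, the module
$$\pi_{m,m'}=J(\phi_0^++mS_a,\ \phi_0^-+m'S_a)$$
is unitary for all $m,m'\geq0$, and for both types of group if $d=1$. By Theorem \ref{irreducible},
$$[a,0]^+\rtimes\pi_{m,m'}=\pi_{m+2,m'}\ \text{ if }m>0,\qquad[a,0]^-\rtimes\pi_{m,m'}=\pi_{m,m'+2}\ \text{ if }m'>0.$$
Take $\pi=\pi_{m_a^+,m_a^-}$. If $|\Sigma_a^e|$ is odd then $m_a^e>0$, so these equalities give the irreducibility required in Lemma \ref{good}. That lemma, applied to $\Sigma_a^+$ and $\Sigma_a^-$, shows that $J(\phi)$ is unitary.
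\end{proof}

\begin{proof}[Proof of Corollary \ref{pps}]
The restriction of $J(\nu)$ from $O(n+1,n)$ to its identity component is a sum of conjugate Langlands quotients, and every Langlands quotient arises in this way. The index is finite, so $J(\nu)$ is unitary if and only if one of these summands is. Apply Theorem \ref{main} with $d=1$ to the parameters $(\phi^+,\phi^-)$, $(\phi^+,\emptyset)$ and $(\phi^-,\emptyset)$. The last two give the spherical representations in the statement.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
Take $k=1$, $\nu^-=(x)$ with $x$ near $\frac54$, and $\nu^+=(\frac34,0,\dots,0)$. For $O(d+1,1)$ the modules $[1,s]^\pm\rtimes1$ are irreducible and unitary when $|s|<\frac d2$, in particular for $s=x$ and $s=\frac34$. The spherical principal series $\pi$ of $O(n-1+d,n-1)$ with parameter $\nu^+$ is irreducible \cite{Ko}, and it is unitary by unitary induction. By Corollary \ref{necessity}, both $L_{d/2}(\nu^-)$ and $L_{d/2}(\nu^+)$ are unitary.

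Consider the forms $\langle\,,\rangle_x$ on $X(\nu)=[1,x]^-\rtimes\pi$, and factor $R(x)$ as in Lemma \ref{flip}. At $x=\frac54$ every factor is regular, except the one induced from the operator for $GL_2(\R)$ on $[1,\frac34]^+\times[1,-x]^-$. Here the two exponents differ by $2$. When normalised on the $SO(2)$-weights $\pm1$, this operator has a simple zero on every other weight. The $K$-type $\tau_1$ has no weights of absolute value greater than $1$.

It follows that $R(x)$ is holomorphic at $\frac54$, that $R(\frac54)$ has a non-zero kernel, and that $R(x)^{-1}$ has only a simple pole. So the derivative of the form is non-degenerate on that kernel, and there is a vector $v$ for which $\langle v,v\rangle_x$ changes sign at $\frac54$. The form is positive on $\tau_1$, hence it is indefinite on one side of $\frac54$. By (P1) we may choose $x$ on that side with $X(\nu)$ irreducible. Then $J(\nu)=X(\nu)$ is not unitary.
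\end{proof}

\begin{example}
Let $n=2$ and $k=1$. For $Sp_4(\R)$ we have $\phi^+=\{\nu^+,0,-\nu^+\}$ and $\phi^-=\{\nu^-,-\nu^-\}$, and the good lengths are odd. So $J(\nu)$ is unitary exactly when $|\nu^+|\leq1$ and $\nu^-=0$. For $Mp_4(\R)$ and $O(3,2)$ the good lengths are even, and the unitary set is the square $|\nu^\pm|\leq\frac12$. For $O(4,2)$ it is the square $|\nu^\pm|\leq1$. For $O(5,2)$ the Hecke algebras allow the square $|\nu^\pm|\leq\frac32$. This square is cut by the line $\nu^++\nu^-=2$, along which the real principal series is reducible and which neither Hecke algebra detects.
\end{example}

\end{document}
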